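\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[centering, margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\weight}{weight}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RG}{\mathbf{R}\Gamma}

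\begin{document}

\title{Characterizing projective space using Bott vanishing and torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projective space is the only known Fano variety of Picard number one that satisfies Bott vanishing. We prove that there is no other among varieties having a torus action with finitely many fixed points, in any dimension and any characteristic. More generally, a smooth projective variety with such an action, on which every effective divisor is semiample, satisfies Bott vanishing only if it is a product of projective spaces. In characteristic zero we also settle the Picard number one case for actions of reductive groups of complexity at most three, and we reduce the general question to varieties with no torus action. The proof uses no classification. It combines the weight estimates of the quantization theorem with the cotangent complex of the Cox ring, and turns a syzygy of smallest slope into a nonzero cohomology class.
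\end{abstract}

\maketitle

\section{Introduction}\label{introduction section}

Bott vanishing is the following property of a smooth projective variety $X$:
\begin{align}\label{vanishing}
H^i(X,\Omega^p_X\otimes L)=0\quad\text{for all } i>0,\ p\geq 0 \text{ and all ample line bundles } L.
\end{align}

It holds for projective spaces and, more generally, for toric varieties (see e.g. \cite{btlm}). Non-toric Fano examples were found only recently: the quintic del Pezzo surface \cite{totaro-surfaces}, certain GIT quotients of $(\PP^1)^n$ by $PGL_2$ \cite{torres}, and nineteen Fano threefolds \cite{totaro-threefolds}. All of these have Picard number at least two.

This raises the question of whether Bott vanishing characterizes $\PP^n$ among Fano varieties of Picard number one. The question became more prominent when Kawakami and Totaro \cite{kt} showed that such a variety satisfies (\ref{vanishing}) as soon as it has an endomorphism whose degree is greater than one and invertible in the base field. They gave a positive answer for threefolds, for hypersurfaces and for fourfolds of index at least two, and Wang \cite{wang} checked the known families of fourfolds of index one. For flag varieties, Buch, Thomsen, Lauritzen and Mehta \cite{btlm} conjectured that only products of projective spaces satisfy Bott vanishing, and they treated the cominuscule case. Belmans \cite{belmans} treated adjoint and coadjoint varieties, and Fonarev \cite{fonarev} most isotropic Grassmannians. Each of these results starts from an explicit description of the variety and computes a cohomology group or an Euler characteristic.

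Here we give an argument that needs no description of the variety, only an action of $\Gm$. We call a fixed point \emph{attractive} if it is the limit, as $t\to 0$, of $t\cdot\xi$ for a general point $\xi\in X$. If a torus acts on $X$ with finitely many fixed points, then a general one-parameter subgroup has an attractive fixed point.

\begin{theorem}\label{main theorem}
Let $X$ be a smooth projective variety over an algebraically closed field of any characteristic, having an action of $\Gm$ with an attractive fixed point.
\begin{enumerate}
\item If $X$ has Picard number one, then it satisfies Bott vanishing if and only if it is a projective space.
\item If every effective divisor on $X$ is semiample, then $X$ satisfies Bott vanishing if and only if it is a product of projective spaces.
\end{enumerate}
\end{theorem}

The first part applies, for instance, to all smooth projective spherical varieties of Picard number one. The second applies to flag varieties, so the conjecture of \cite{btlm} is a special case. Neither the action nor the condition on divisors can be left out. K3 surfaces of Picard number one and degree at least $24$ satisfy Bott vanishing \cite{totaro-surfaces}. So does the blow-up of a quadric threefold at a point \cite{totaro-threefolds}, which has a torus action with finitely many fixed points and is not even toric.

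For an arbitrary action of $\Gm$, the general point flows to a component of the fixed locus called the \emph{source}. In Picard number one, the source decides the question.

\begin{theorem}\label{source theorem}
Let $X$ be a smooth Fano variety of Picard number one over an algebraically closed field of characteristic zero, and suppose $X$ satisfies Bott vanishing.
\begin{enumerate}
\item The source $Z$ of any action of $\Gm$ on $X$ is either a point or a Fano variety of Picard number one satisfying Bott vanishing. Moreover, $X$ is a projective space if and only if $Z\cong\PP^e$ for some $e\geq 0$.
\item If a connected reductive group acts on $X$ and a Borel subgroup has an orbit of codimension at most three, then $X$ is a projective space.
\end{enumerate}
\end{theorem}

We do not settle the question for varieties without a torus action. Theorem \ref{source theorem} reduces it to that case: the automorphism group of a counterexample of smallest dimension cannot contain $\Gm$. The method also says something with no assumption on the Picard number or on effective divisors.

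\begin{theorem}\label{fibration theorem}
Let $X$ be a smooth projective variety over an algebraically closed field, satisfying Bott vanishing and having an action of $\Gm$ with an attractive fixed point. Let $\pi:X\to Y$ be a morphism onto a projective variety of smaller dimension, such that $\pi_*\OO_X=\OO_Y$ and all contracted curves are numerically proportional. Then $\pi$ is a trivial projective bundle over a dense open subset of $Y$.
\end{theorem}

Our starting point is the idea of Torres \cite{torres} to apply the quantization theorem of Teleman and Halpern-Leistner \cite{teleman,dhl} to exterior powers of a cotangent complex. There it is used on a smooth quotient stack, in order to prove vanishing. We use it on the spectrum $C$ of the Cox ring, in order to show that a singularity of $C$ forces non-vanishing. Section \ref{cox section} sets up the notation and the weight estimate.

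Suppose for the moment that $X$ has Picard number one, so that $C$ is the affine cone over $X$. Every syzygy of $C$ has a degree $d$ and a weight $m$. If $\varphi$ is the smallest of the slopes $m/d$, then for the grading $m-\varphi d$ all syzygies have nonnegative weight, and at least one has weight zero. In Section \ref{syzygies section} we produce a similar grading for any Picard number, at a suitably chosen singular point. In Section \ref{forms section} we show that, under this condition on the syzygies, Bott vanishing on $X$ imposes strong restrictions on the differential forms of the derived fixed locus. The principle that derived attracting and fixed loci govern quantization on singular spaces is due to Halpern-Leistner \cite{dhl-derived}; we prove what we need directly. In Sections \ref{two section} and \ref{one section} we see that these restrictions leave no room for a syzygy of weight zero, and we deduce Theorem \ref{main theorem}. Factoriality of the Cox ring is essential at this point. Theorems \ref{source theorem} and \ref{fibration theorem} are proved in Section \ref{fano section}.

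\section{Torus actions and Cox rings}\label{cox section}

We work over an algebraically closed field $\Bbbk$. Varieties are irreducible and points are closed. A function $g$ has weight $m$ for an action of $\Gm$ if $g(t\cdot \xi)=t^mg(\xi)$, and sections of equivariant sheaves are graded accordingly. This sign is opposite to the one in \cite{dhl,torres}.

\subsection{Blades}

Let $\Gm$ act on a smooth quasi-projective variety $W$. We recall some facts from \cite{bb} (see also \cite{drinfeld}). The fixed scheme is smooth. For a connected component $Z$ of it, the \emph{blade}
\begin{align*}
S_Z=\{\xi\in W\mid \lim_{t\to 0}t\cdot \xi \text{ exists and lies in } Z\}
\end{align*}
is smooth and locally closed, and the limit map $S_Z\to Z$ is a locally trivial bundle of affine spaces. The weight zero part of $\Omega_W|_Z$ is $\Omega_Z$, and its part of negative weight is the conormal bundle of $S_Z$ along $Z$. If $W$ is affine, the union of the blades is the closed subscheme cut out by the functions of negative weight.

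The next lemma is the estimate behind the quantization theorem for differential forms (cf. \cite[\S 7]{teleman}, \cite[\S 3]{torres}).

\begin{lemma}\label{weights lemma}
Let $L$ be a linearized line bundle on $W$, of weight $w$ along $Z$. Then the local cohomology $H^\cdot_{S_Z}(W,\Omega^p_W\otimes L)$ has weights $\geq w$. If $p=0$ and $S_Z$ is not open, it has weights $>w$.
\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be the normal bundle of $S_Z$. The only nonzero local cohomology sheaf has an exhaustive filtration with quotients
\begin{align*}
(\Omega_W^p\otimes L)|_{S_Z}\otimes\det\mathcal{N}\otimes(\Sym^a\mathcal{N}^\vee)^\vee,\qquad a\geq 0.
\end{align*}
Along $Z$, the weights of $\mathcal{N}$ are positive, and those of $\Omega^p_W$ are at least the weight of $\det\mathcal{N}^\vee$. So these bundles have weights $\geq w$ along $Z$, and $>w$ if $p=0$ and $\mathcal{N}\neq0$. The map $S_Z\to Z$ is affine and its functions have nonnegative weights. By graded Nakayama, the same bounds hold for the pushforwards to $Z$, hence for their cohomology.
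\end{proof}

From now on, $X$ is a smooth variety, projective over an affine variety, with an action of $\Gm$ such that $\lim_{t\to0}t\cdot\xi$ exists for every $\xi\in X$ and $H^0(X,\OO_X)^{\Gm}=\Bbbk$. Bott vanishing for $X$ is again defined by (\ref{vanishing}). Non-projective $X$ will be needed only for Theorem \ref{fibration theorem}. The fixed locus lies in one fiber of $X\to\spec H^0(X,\OO_X)$, so it is projective. The blades partition $X$. When they are ordered by the weight of an ample line bundle, each one is open in the complement of the previous ones. The source is the fixed component whose blade is open.

We always linearize a line bundle $L$ so that it has weight zero on the source. Restricting to the open blade, we see that its sections have nonnegative weights. Suppose $\xi\in S_Z$ has limit $\xi_0$, and $g$ is a section of weight $m$ with $g(\xi)\neq0$. Pulling back along the orbit map $\mathbb{A}^1\to X$ we get
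\begin{align}\label{orbit inequality}
m\geq\weight L|_Z,\quad\text{with equality if and only if } g(\xi_0)\neq0.
\end{align}
If $L$ is semiample, equality is attained by a section of some positive power of $L$.

\subsection{The Cox ring}

Suppose $\Pic X$ is free with basis $L_1,\ldots,L_\rho$. For $d\in\ZZ^\rho$ we write $L^d=\bigotimes L_j^{d_j}$, and we call $e_1,\ldots,e_\rho$ the standard basis of $\ZZ^\rho$. The Cox ring $R=\bigoplus_d H^0(X,L^d)$ is graded by the degree $d$ and the weight $m$, so the torus $T=\Gm^\rho\times\Gm$ acts on $C=\spec R$. The word \emph{homogeneous} will refer to the full grading by $(d,m)$. Let $R^0\subset R$ be the subring where $m=0$.

\begin{definition}
We say that $X$ satisfies condition $(*)$ if $\Pic X$ has a basis $L_1,\ldots,L_\rho$ such that:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item every $L_j$ is semiample, and $H^0(X,L^d)=0$ unless all $d_j\geq0$;
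\item $R^0$ is a polynomial ring in homogeneous variables $y_1,\ldots,y_r$ whose degrees are among $e_1,\ldots,e_\rho$, and either $r=\rho$ or $\rho=1$.
\end{enumerate}
\end{definition}

By semiampleness, every $e_j$ is then the degree of at least one of the variables.

\begin{lemma}\label{star lemma}
Suppose the source of $X$ is a point, and let $D_1,\ldots,D_\rho$ be the prime divisors in the complement of the open blade. Then the $L_j=\OO_X(D_j)$ form a basis of $\Pic X$. If every effective divisor is semiample, then $X$ satisfies $(*)$.
\end{lemma}

\begin{proof}
The open blade is an affine space. It has trivial Picard group and only constant units, which gives the first statement. If $L^d$ is semiample, some power of it has a homogeneous section that is nonzero at the source. This section has no zeros on the open blade, so its divisor is a nonnegative combination of the $D_j$. This proves (a). Let $y_j$ be the section defining $D_j$. It has weight zero, and on the open blade a section of $L^d$ of weight zero is a constant multiple of $\prod y_j^{d_j}$. This proves (b).
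\end{proof}

Assume that $X$ satisfies $(*)$. Then $R$ is finitely generated, because the $L_j$ are semiample (see \cite[Lemma 2.8]{hu-keel}). It is a unique factorization domain, being the Cox ring of a smooth variety with free Picard group \cite[\S\S 1.3--1.4]{adhl}. It is positively graded by $m+\sum d_j$, so $C$ has a vertex $o$ that lies in the closure of every $T$-orbit.

\begin{notation}
Let $J_j=\bigoplus_{d_j>0}R_d$ and $J=\bigcap_jJ_j$. We call $U=C\setminus V(J)$, and $\Sigma$ the singular locus of $C$, with its reduced structure. For a fixed component $Z\subset X$, let $\delta(Z)\in\ZZ^\rho$ be the vector of weights of $L_1,\ldots,L_\rho$ along $Z$.
\end{notation}

If all $d_j>0$, then $L^d$ is ample, since a high power of it is the product of an ample and a semiample line bundle. Thus the open sets $X_g$, for homogeneous $g\in J$, are affine and cover $X$. It follows that $U$ is the $\Gm^\rho$-torsor $\spec_X\bigoplus_dL^d$ over $X$. In particular $\Sigma\subset V(J)$. The relative cotangent bundle of $U\to X$ is equivariantly trivial. Therefore
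\begin{equation}\label{filtration}
\parbox{0.8\textwidth}{the degree $d$ part of the pushforward of $\Omega^p_U$ to $X$ has a finite equivariant filtration with quotients of the form $\Omega_X^a\otimes L^d$.}
\end{equation}

\subsection{Forms on simplicial algebras}

Let $Q_\bullet$ be a simplicial commutative $\Bbbk$-algebra whose terms are polynomial rings, in any number of variables, over smooth algebras. We regard $Q_\bullet$ and $\Omega^p_{Q_\bullet}$ as complexes, with $H_i=H^{-i}$. The second one computes the $p$-th derived exterior power of the cotangent complex of $Q_\bullet$. We use two standard facts; see \cite{illusie} or \cite[\S 25.3]{lurie} for the first, and \cite[\S 25.3.6]{lurie} for the second, which is the Hurewicz theorem for the cotangent complex.

\begin{enumerate}
\item[(S1)] If $B=H_0(Q_\bullet)$, then $H_0(\Omega^p_{Q_\bullet})=\Omega^p_B$. If $B$ is smooth and $Q_\bullet$ has no higher homology, then $\Omega^p_{Q_\bullet}$ has no higher homology.
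\item[(S2)] Suppose $Q_\bullet$ is a simplicial $B$-algebra, termwise polynomial over $B$, such that $B\to H_0(Q_\bullet)$ is an isomorphism. Let $\mathfrak{a}=\ker(Q_\bullet\to B)$. If $i\geq1$ and $H_n(\mathfrak{a})=0$ for $n<i$, then $H_i(\mathfrak{a})\to H_i(\mathfrak{a}/\mathfrak{a}^2)$ is an isomorphism.
\end{enumerate}

\section{Weights and syzygies}\label{syzygies section}

In this section $X$ satisfies $(*)$. Embed $C$ in an affine space $\mathbb{A}^N$ using a minimal set of homogeneous generators of $R$. We may take those with $m=0$ to be $y_1,\ldots,y_r$.

\begin{notation}
For $\varphi\in\QQ_{\geq0}^\rho$, the \emph{$\varphi$-weight} of a homogeneous element of degree $(d,m)$ is $m-\varphi\cdot d$. Up to a positive multiple, this is its weight for a one-parameter subgroup of $T$, whose fixed points we call \emph{$\varphi$-fixed}. For $\sigma\in C$ we put $I(\sigma)=\{j\mid\sigma\notin V(J_j)\}$.
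\end{notation}

A \emph{chart} at $\sigma\in C$ consists of a homogeneous polynomial $f$ with $f(\sigma)\neq0$ and a smooth $T$-invariant closed subvariety $M\subset\mathbb{A}^N_f$ containing $C_f$. To \emph{shrink} the chart is to replace $f$ by a homogeneous multiple that is nonzero at $\sigma$. In this way we can remove any closed invariant subset not containing $\sigma$. The degree of $f$ has $d_j=0$ for $j\notin I(\sigma)$, and after shrinking we always assume that it has $d_j>0$ for $j\in I(\sigma)$. For $j\notin I(\sigma)$, the $j$-th factor of $\Gm^\rho$ fixes $\sigma$, and all degrees in $\OO(M)$ have $d_j\geq0$.

By the \emph{syzygies} of the chart we mean the representation $\bigoplus_{i\geq1}\Tor_i^{\OO(M)}(R_f,\Bbbk(\sigma))$ of the stabilizer of $\sigma$. If we invert all homogeneous elements of $\OO(M)$ that are nonzero at $\sigma$, we get a graded ring with a unique maximal homogeneous ideal, over which minimal graded free resolutions exist. Hence, after shrinking, there is a finite graded free resolution
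\begin{align}\label{resolution}
E_\bullet\to R_f,\qquad E_0=\OO(M),
\end{align}
whose differentials vanish at $\sigma$. The generators of the $E_i$, $i\geq1$, give a basis of the syzygies.

\begin{definition}\label{admissible}
Let $\sigma\in\Sigma$ be $\varphi$-fixed and let $M$ be a chart at $\sigma$. The triple $(\sigma,\varphi,M)$ is \emph{admissible} if:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item the syzygies have nonnegative $\varphi$-weights;
\item the functions on $M$ of negative $\varphi$-weight vanish on $\Sigma\cap M$;
\item $dy_1,\ldots,dy_r$ are linearly independent in $T_\sigma^\vee M$.
\end{enumerate}
It is \emph{strict} if, in addition, the syzygies have positive $\varphi$-weights and $\varphi_j=0$ for all $j\notin I(\sigma)$.
\end{definition}

These conditions are preserved by shrinking.

\begin{proposition}\label{critical triple}
Suppose $C$ is singular. Then there are an admissible triple $(\sigma,\varphi,M)$ and an index $k\notin I(\sigma)$ such that:
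\begin{enumerate}
\item $T_\sigma C=T_\sigma M$;
\item $\varphi_k>0$, and $\varphi_j=0$ for $j\notin I(\sigma)\cup\{k\}$;
\item there are nonzero syzygies of $\varphi$-weight zero, and all of them have $d_k>0$.
\end{enumerate}
\end{proposition}

\begin{remark}
If $X$ is projective and $\rho=1$, then $\Sigma=\{o\}$, and we can simply take $M=\mathbb{A}^N$ and $\varphi$ equal to the smallest slope $m/d$ of a syzygy.
\end{remark}

\begin{proof}[Proof of Proposition \ref{critical triple}]
The triple $(o,0,\mathbb{A}^N)$ is strict. Indeed, no function has $m<0$, and $\OO(\mathbb{A}^N)\to R$ is an isomorphism in weight $m=0$, so every syzygy has $m>0$. Among all strict triples $(\sigma,\psi,M)$, choose one with $|I(\sigma)|$ as large as possible and, subject to this, with $\dim M$ as small as possible. Write $I=I(\sigma)$.

\setcounter{step}{0}
\begin{step}
We show $T_\sigma C=T_\sigma M$. Otherwise the ideal of $C_f$ contains a homogeneous $g$ with $dg\neq0$ at $\sigma$. Then $g$ gives a nonzero element of $\Tor_1$, so its $\psi$-weight $w$ is positive. After shrinking, $M'=V(g)$ is a chart at $\sigma$. Change of rings gives exact sequences
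\begin{align*}
\Tor_i^{\OO(M)}(R_f,\Bbbk(\sigma))\to\Tor_i^{\OO(M')}(R_f,\Bbbk(\sigma))\to\Tor_{i-2}^{\OO(M')}(R_f,\Bbbk(\sigma)),
\end{align*}
where the first map preserves weights and the second lowers them by $w$. By induction on $i$, the syzygies of $M'$ have positive weights. The $y_i$ have weights $\leq0$, so their differentials stay independent modulo $dg$. Thus $(\sigma,\psi,M')$ is strict, contrary to the choice of $M$.
\end{step}

Since $\sigma\notin U$, we can pick $k\notin I$. For $t\in\QQ_{\geq0}$ put $\psi_t=\psi+te_k$. The point $\sigma$ is $\psi_t$-fixed. For a homogeneous element with $d_k>0$, call \emph{slope} its $\psi$-weight divided by $d_k$. Let $t_0>0$ be the smallest slope of a syzygy with $d_k>0$, and put $t_0=\infty$ if there is none. Shrink $M$ so that (\ref{resolution}) exists and the $dy_i$ are independent at every point.

\begin{step}
We show that every nonzero homogeneous element of $\OO(\Sigma\cap M)$ with $d_k>0$ has slope at least $t_0$. This ring is finitely generated, and both $d_k$ and the $\psi$-weight are nonnegative on it. So if the assertion fails, there is a smallest slope $t_1$, with $0\leq t_1<t_0$, attained by some element $h$. The $\psi_{t_1}$-weights of $\OO(\Sigma\cap M)$ are nonnegative. Hence every point of $\Sigma\cap M$ has a limit in $\Sigma\cap M$ under the corresponding one-parameter subgroup. Let $\sigma'$ be the limit of a point where $h\neq0$. As $h$ has $\psi_{t_1}$-weight zero, $h(\sigma')\neq0$. Also $f(\sigma')\neq0$, and so $I(\sigma')\supset I\cup\{k\}$.

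The syzygies at $\sigma'$ are computed by $E_\bullet\otimes\Bbbk(\sigma')$, and they have positive $\psi_{t_1}$-weights because $t_1<t_0$. Therefore $(\sigma',\psi_{t_1},M)$ is strict, contrary to the choice of $I$.
\end{step}

\begin{step}
We show $t_0<\infty$. Let $M_0\subset M$ be the fixed locus of the $k$-th factor of $\Gm^\rho$. Since $d_k\geq0$ on $\OO(M)$, the limit map $M\to M_0$ is a bundle of affine spaces. Its fibers have positive dimension, by condition (c) of Definition \ref{admissible}. If $t_0=\infty$, the ideal of $C_f$ is generated by elements with $d_k=0$, so $C_f$ is the preimage of a subscheme of $M_0$. Then the whole fiber through $\sigma$ lies in $\Sigma$. But Step 2 gives $\Sigma\cap M\subset M_0$, a contradiction.
\end{step}

Now take $\varphi=\psi_{t_0}$. Condition (b) of Definition \ref{admissible} holds by Step 2, and condition (c) is unchanged. Condition (a) and properties (2) and (3) follow from the definition of $t_0$.
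\end{proof}

\section{The complex of forms on the fixed locus}\label{forms section}

From now until the end of the proof of Proposition \ref{case one}, we assume that $X$ satisfies $(*)$ and Bott vanishing, and that $C$ is singular. Our aim is a contradiction. Fix $(\sigma,\varphi,M)$ and $k$ as in Proposition \ref{critical triple}, together with the resolution (\ref{resolution}). Write $I=I(\sigma)$ and $A=R_f$. For objects on $M$, \emph{weight} will mean $\varphi$-weight, and a superscript $\varphi$ denotes the part of weight zero. We say that $d\in\ZZ^\rho$ is \emph{positive} if $d_j>0$ for all $j\notin I$.

Choose homogeneous $x_1,\ldots,x_c\in\OO(M)$ whose differentials form a basis of the part of $T^\vee_\sigma M$ of negative weight. We have $c\geq1$, since $\varphi_k>0$ and some $y_i$ has degree $e_k$. After shrinking, the $dx_i$ are independent everywhere, the ideal $(x)=(x_1,\ldots,x_c)$ contains all functions of negative weight, and the fixed locus $M^\varphi$ is connected. Thus $\OO(M)/(x)$ has nonnegative weights, and its part of weight zero is $\OO(M^\varphi)$. Everything proved in this section remains valid after further shrinking.

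\begin{notation}
Let $C^+=\spec A/(x)$, $B=(A/(x))^\varphi$ and $F=\spec B$. Then $F$ is the fixed scheme of $C_f$, and we have the limit map $q:C^+\to F$. Put $F^\circ=F\cap U$. Choose finitely many homogeneous functions $g=(g_1,g_2,\ldots)$ on $M$, of weight zero, whose zero locus in $F$ is $F\setminus F^\circ$. We write $K(x;-)$ for the Koszul complex on $x_1,\ldots,x_c$.
\end{notation}

The complex $K(x;A)$ is quasi-isomorphic to $E_\bullet/(x)E_\bullet$. Since the syzygies have nonnegative weights, it is acyclic in negative weights, and
\begin{align}\label{fixed complex}
K(x;A)^\varphi\simeq(E_\bullet/(x)E_\bullet)^\varphi.
\end{align}
The right side is a complex of free $\OO(M^\varphi)$-modules, on the generators of $E_\bullet$ of weight zero, and its differentials vanish at $\sigma$. By Proposition \ref{critical triple}, we obtain the following.

\begin{lemma}\label{defect}
We have $T_\sigma F=T_\sigma M^\varphi$. The ideal of $F$ in $M^\varphi$ and the modules $H_i(K(x;A)^\varphi)$, $i\geq1$, live in degrees with $d_k>0$ and $d_j\geq 0$ for $j\notin I$. At least one of them is nonzero. \qed
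\end{lemma}

\subsection{A resolution with nonnegative weights}

\begin{lemma}\label{simplicial resolution}
There is a graded simplicial resolution $P_\bullet\to A$ of $\OO(M)$-algebras in which every $P_n$ is a polynomial ring over $\OO(M)$ in homogeneous variables of nonnegative weight.
\end{lemma}

\begin{proof}
Consider the functor taking a graded $\OO(M)$-algebra to the collection of its homogeneous components of nonnegative weight, regarded as sets. Its left adjoint forms the polynomial ring on these sets. Let $P_\bullet\to A$ be the simplicial object given by the resulting cotriple, and let $D$ be the cone of $P_\bullet\to A$. After applying the functor, $P_\bullet\to A$ becomes a homotopy equivalence. So the part $D_w$ of weight $w$ is acyclic for $w\geq0$.

Both $K(x;A)$ and $K(x;P_\bullet)\simeq P_\bullet/(x)$ are acyclic in negative weights, hence so is $K(x;D)$. For $w<0$, the complex $K(x;D)_w$ contains $D_w$, and the quotient is an iterated extension of shifts of complexes $D_{w'}$ with $w'>w$. The weights form a discrete set, so by descending induction every $D_w$ is acyclic.
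\end{proof}

Put $Q_\bullet=(P_\bullet/(x))^\varphi$. Each $Q_n$ is the polynomial ring over $\OO(M^\varphi)$ in the variables of weight zero, and $Q_\bullet\simeq K(x;A)^\varphi$. In particular $H_0(Q_\bullet)=B$.

\begin{lemma}\label{generic smoothness}
The scheme $F^\circ$ is smooth. For $i\geq1$, the modules $H_i(Q_\bullet)$ and $H_i(\Omega^p_{Q_\bullet})$ are supported on $F\setminus F^\circ$.
\end{lemma}

\begin{proof}
The first statement holds because $U$ is smooth. Let $\tau\in F^\circ$. The conormal space of $C$ in $M$ at $\tau$ is spanned by the differentials of generators of the ideal, and these have nonnegative weights. So $dx_1,\ldots,dx_c$ remain independent in $T_\tau^\vee C$, and $x$ is a regular sequence on $C$ at $\tau$. For $i\geq1$, the support of $H_i(K(x;A))$ is therefore a closed invariant subset of $C^+$ that misses $F^\circ$. Then it also misses $q^{-1}(F^\circ)$. This proves the statement for $Q_\bullet$, and (S1) gives it for $\Omega^p_{Q_\bullet}$.
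\end{proof}

\begin{lemma}\label{residue}
There is a quasi-isomorphism, preserving degrees,
\begin{align*}
\RG_{(x,g)}(\Omega^{p+c}_{P_\bullet})^\varphi\simeq\RG_{(g)}(\Omega^p_{Q_\bullet})[-c].
\end{align*}
\end{lemma}

\begin{proof}
Let $P=P_n$ and $Q=Q_n$, and let $-\eta$ be the weight of $x_1\cdots x_c$. The $P$-module $\Omega_P^{p+c}$ is projective, so its local cohomology along $(x)$ is concentrated in degree $c$. There it has an exhaustive filtration with quotients
\begin{align*}
x_1^{-a_1}\cdots x_c^{-a_c}\cdot\Omega_P^{p+c}/(x)\Omega_P^{p+c},\qquad a_1,\ldots,a_c\geq1.
\end{align*}
Consider the exact sequence of projective $P/(x)$-modules
\begin{align*}
0\to\bigoplus_{i=1}^c (P/(x))\,dx_i\to\Omega_P/(x)\Omega_P\to\Omega_{P/(x)}\to0.
\end{align*}
The exterior powers of $\Omega_{P/(x)}$ have nonnegative weights, and their parts of weight zero are the exterior powers of $\Omega_Q$. Hence $\Omega_P^{p+c}/(x)\Omega_P^{p+c}$ has weights $\geq-\eta$, and its part of weight $-\eta$ is $dx_1\wedge\cdots\wedge dx_c\wedge\Omega^p_Q$. Only $a_1=\cdots=a_c=1$ can then contribute to weight zero, and
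\begin{align*}
H^c_{(x)}(\Omega_P^{p+c})^\varphi=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_c}{x_c}\wedge\Omega^p_Q.
\end{align*}
This identification is $\OO(M)^\varphi$-linear and compatible with the simplicial maps. Finally we apply $\RG_{(g)}$, which commutes with taking the part of weight zero because the $g_i$ have weight zero.
\end{proof}

\subsection{Vanishing on the fixed locus}

\begin{proposition}\label{comparison}
If $d$ is positive, then $H^i(\RG_{(g)}\Omega^p_{Q_\bullet})_d=0$ for all $i\geq2-c$ and $p\geq0$.
\end{proposition}

\begin{proof}
Regard $\Lambda=\Omega^{p+c}_{P_\bullet}$ as a complex of sheaves on $M$. By (S1), its cohomology is supported on $C_f$, and away from $\Sigma$ it is quasi-isomorphic to $\Omega_C^{p+c}$. Consider the closed subsets
\begin{align*}
V_1=q^{-1}(F\setminus F^\circ)=V(x,g)\cap C_f,\qquad V_2=V(J)\cap C_f.
\end{align*}
Since $V_2$ is closed and invariant, $V_1\cap V_2=C^+\cap V_2$. By Lemma \ref{residue}, we have to show that $H^i_{V_1}(\Lambda)^\varphi_d=0$ for $i\geq2$.

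\setcounter{step}{0}
\begin{step}
We show that $\RG_{V_1\cap V_2}(\Lambda)\to\RG_{V_1}(\Lambda)$ is a quasi-isomorphism in degree $d$ and weight zero. Its cone is $\RG_{V_1\cap U}(U_f,\Omega_U^{p+c})$, so we need to describe $V_1\cap U$.

Let $\tau\in U_f$ lie over $\xi\in S_Z$, and write $\delta=\delta(Z)$. We have $\tau\in C^+$ exactly when all homogeneous elements of $R$ that are nonzero at $\xi$ have nonnegative $\varphi$-weight. By (\ref{orbit inequality}) and semiampleness, this means $\delta_j\geq\varphi_j$ for all $j$. Suppose that this holds. Applying (\ref{orbit inequality}) to $f$, which has $\varphi$-weight zero, we find that $\delta_j=\varphi_j$ for $j\in I$ and that the limit of $\xi$ lies in $X_f$. Further, $q(\tau)\in U$ exactly when some homogeneous element of $J$ of $\varphi$-weight zero is nonzero at $\xi$, that is, when $\delta=\varphi$.

Thus $V_1\cap U$ is the preimage of a union of blades of $X_f$. For each of them, $\delta-\varphi$ is nonzero, has nonnegative entries and vanishes on $I$. As $d$ is positive, $\delta\cdot d>\varphi\cdot d$. By (\ref{filtration}) and Lemma \ref{weights lemma}, the degree $d$ part of the cone has $m>\varphi\cdot d$, as required.
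\end{step}

\begin{step}
We show that $\RG_{V_1\cap V_2}(\Lambda)\to\RG_{V_2}(\Lambda)$ is a quasi-isomorphism in degree $d$. The open set $W=C_f\setminus C^+$ is smooth, by condition (b) of Definition \ref{admissible}, and the cone is $\RG_{V_2\cap W}(W,\Omega_W^{p+c})$. The set $V_2\cap W$ is the union of the $V(J_j)\cap W$ for $j\notin I$. For a nonempty set $I'$ of such indices, $\bigcap_{j\in I'}V(J_j)\cap W$ is the fixed locus in $W$ of the action with weights $-\sum_{j\in I'}d_j$. These weights are nonpositive on $A$, so every fixed component is its own blade. By Lemma \ref{weights lemma}, the local cohomology of $\Omega_W^{p+c}$ along this locus lives in degrees with $\sum_{j\in I'}d_j\leq0$. No such degree is positive, and we conclude by Mayer--Vietoris.
\end{step}

\begin{step}
It remains to show $H^i_{V_2}(\Lambda)_d=0$ for $i\geq2$. Since $M$ is affine and $\Lambda$ lives in cohomological degrees $\leq0$, this group is $H^{i-1}(U_f,\Omega_U^{p+c})_d$. Let $d'$ be the degree of $f$. Multiplication by $f$ gives
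\begin{align*}
H^{i-1}(X_f,\Omega_X^a\otimes L^d)=\varinjlim_nH^{i-1}(X,\Omega^a_X\otimes L^{d+nd'}).
\end{align*}
For large $n$ all entries of $d+nd'$ are positive, so the right side is zero by Bott vanishing. Now use (\ref{filtration}). \qedhere
\end{step}
\end{proof}

\begin{corollary}\label{forms on F}
Let $d$ be positive and $p\geq0$.
\begin{enumerate}
\item The restriction $\Omega^p_B\to H^0(F^\circ,\Omega_{F^\circ}^p)$ is surjective in degree $d$, and $H^i(F^\circ,\Omega_{F^\circ}^p)_d=0$ for $i>0$.
\item If $c\geq2$, the restriction is also injective in degree $d$, and $H_i(\Omega^p_{Q_\bullet})_d=0$ for $1\leq i\leq c-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (S1) and Lemma \ref{generic smoothness}, $H^i(\RG_{(g)}\Omega^p_{Q_\bullet})$ equals $H^i_{(g)}(\Omega^p_B)$ for $i\geq0$, and $H_{-i}(\Omega^p_{Q_\bullet})$ for $i<0$. The groups $H^0_{(g)}(\Omega^p_B)$ and $H^1_{(g)}(\Omega^p_B)$ are the kernel and cokernel of the restriction, while $H^{i+1}_{(g)}(\Omega^p_B)=H^i(F^\circ,\Omega_{F^\circ}^p)$ for $i>0$. Apply Proposition \ref{comparison}, recalling that $c\geq1$.
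\end{proof}

\section{The case of $c\geq2$}\label{two section}

Here the syzygy of weight zero gives a class forbidden by Corollary \ref{forms on F}(2). An equation of $F$ gives a torsion form. A higher syzygy gives a homology class, and factoriality of $R$ places this class in the required range.

\begin{proposition}\label{case two}
We cannot have $c\geq2$.
\end{proposition}

\begin{proof}
Suppose $c\geq2$. Since $T_\sigma C=T_\sigma M$, the elements $x_1,x_2$ are linearly independent modulo the square of the maximal ideal of $\OO_{C,\sigma}$. This ring is factorial, so they are non-associate primes and form a regular sequence. After shrinking, they form a regular sequence in $A$, and then
\begin{align}\label{depth}
H_i(Q_\bullet)=H_i(K(x;A))^\varphi=0\quad\text{for } i>c-2.
\end{align}

Let $s=\dim M^\varphi$. Choose homogeneous $z_1,\ldots,z_s\in\OO(M^\varphi)$ whose differentials form a basis of $T^\vee_\sigma M^\varphi$. For every $j\notin I\cup\{k\}$ we have $\varphi_j=0$, so by Definition \ref{admissible}(c) we can include among them one of the $y_i$ of degree $e_j$. After shrinking, $\omega=dz_1\wedge\cdots\wedge dz_s$ generates $\Omega^s_{M^\varphi}$. Its degree has $d_j>0$ for $j\notin I\cup\{k\}$, and $d_k\geq0$.

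First suppose $F\neq M^\varphi$. By Lemma \ref{defect}, $\OO(M^\varphi)$ has nonzero elements with $d_k>0$. So the $k$-th factor of $\Gm^\rho$ acts nontrivially on the smooth variety $M^\varphi$, hence on its cotangent space at the fixed point $\sigma$. Then some $z_i$ has $d_k>0$, and the degree of $\omega$ is positive. The image of $\omega$ in $\Omega^s_B$ is nonzero, because $T_\sigma F=T_\sigma M^\varphi$. It restricts to zero on $F^\circ$, which is smooth of dimension less than $s$, or empty. This contradicts Corollary \ref{forms on F}(2).

Therefore $B=\OO(M^\varphi)$. By Lemma \ref{defect} there is a smallest $i\geq1$ with $H_i(Q_\bullet)\neq0$, and $i\leq c-2$ by (\ref{depth}). Let $\mathfrak{a}=\ker(Q_\bullet\to B)$. As $Q_\bullet$ is an augmented $B$-algebra, we have $\Omega_{Q_\bullet}\otimes_{Q_\bullet}B=\Omega_B\oplus\mathfrak{a}/\mathfrak{a}^2$. This gives maps of complexes
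\begin{align*}
\mathfrak{a}\xrightarrow{\ a\mapsto\omega\wedge da\ }\Omega^{s+1}_{Q_\bullet}\longrightarrow\Omega^s_B\otimes_B\mathfrak{a}/\mathfrak{a}^2\cong\mathfrak{a}/\mathfrak{a}^2,
\end{align*}
whose composition is the quotient map. By (S2), the first map embeds $H_i(\mathfrak{a})=H_i(Q_\bullet)$ in $H_i(\Omega^{s+1}_{Q_\bullet})$. It adds the degree of $\omega$, so by Lemma \ref{defect} its image lies in positive degrees. This again contradicts Corollary \ref{forms on F}(2).
\end{proof}

\begin{example}
In characteristic zero, let $X\subset\PP^6$ be the Fano threefold of index $2$ and degree $5$, with the action of a maximal torus of its automorphism group $PGL_2$. The coordinates $v_0,\ldots,v_6$ have $m=0,\ldots,6$. The minimal resolution has five generators of degree $2$ with $m=4,\ldots,8$, five of degree $3$ with $m=7,\ldots,11$, and one of degree $5$ with $m=15$. The smallest slope is $\varphi=2$, attained by the quadric $v_0v_4-4v_1v_3+3v_2^2$. So $c=2$, $x=(v_0,v_1)$ and $B=\Bbbk[v_2]/(v_2^2)$. Following the torsion form $dv_2$ through Lemma \ref{residue} and the proof of Proposition \ref{comparison}, we obtain a nonzero class in $H^1(U,\Omega_U^3)_1=H^1(X,\Omega^2_X(1))$. This is the group shown to be nonzero, by a different method, in \cite[\S 7]{torres}.
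\end{example}

\section{The case of $c=1$}\label{one section}

When $c=1$ we have only the first part of Corollary \ref{forms on F}. On the other hand, $F$ is now essentially a cone over a fixed component of $X$. We identify this component by a Hilbert polynomial argument in the style of Kobayashi and Ochiai \cite{ko}.

\begin{proposition}\label{case one}
We cannot have $c=1$.
\end{proposition}

\begin{proof}
Suppose $c=1$. By Definition \ref{admissible}(c), exactly one of $y_1,\ldots,y_r$ has negative weight. So $\varphi_j=0$ for all $j\neq k$. Also, if $\rho=1$ then $r=1$. In any case $r=\rho$, and we number the variables so that $y_j$ has degree $e_j$. We may take $x_1=y_k$.

The element $f$ has weight zero and $d_k=0$, so it has $m=0$. Thus it is a monomial in $R^0$, and $A=R[y_j^{-1},\,j\in I]$. Being a minimal generator, $y_k$ is irreducible in $R$, hence prime. So $B$ is a domain and $K(x;A)$ has no higher homology. By Lemma \ref{defect}, $F$ is a proper subvariety of $M^\varphi$ with the same tangent space at $\sigma$. In particular $F$ is singular. We will contradict this.

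Write $B=B'[y_j^{\pm1},\,j\in I]$, where $B'$ is the subring with $d_j=0$ for all $j\in I$. It is graded by the remaining $u=\rho-|I|$ entries of $d$, which are nonnegative, and we call their sum the total degree. Elements of $B'$ with $d_k=0$ have $m=0$, so they form the polynomial ring in the $y_j$, $j\notin I\cup\{k\}$. In particular, only constants have total degree zero. It suffices to show that $B'$ is a polynomial ring. For this we may assume that $B'$ has a nonzero element with $d_k>0$. Multiplying it by the $y_j$, $j\neq k$, we see that $F^\circ$ is nonempty.

The irreducible variety $F^\circ$ is the preimage in $U$ of $Z\cap X_f$, for a fixed component $Z$ with $\delta(Z)=\varphi$. Let $j\neq k$. At any point of $Z$ some homogeneous section of a power of $L_j$ is nonzero. It has $m=0$, so it is a multiple of a power of $y_j$ by a constant. Hence $y_j$ has no zeros on $Z$. It follows that $Z\subset X_f$, that $L_j|_Z$ is trivial for $j\neq k$, and that $L=L_k|_Z$ is ample. Put $e=\dim Z$, and let $\Delta\geq 1$ be the degree of $Z$ with respect to $L$. Then $\dim F=e+\rho$ and $\dim B'=e+u$.

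Given $a\geq1$, consider the positive degree $d$ with $d_k=a$, $d_j=0$ for $j\in I$, and $d_j=1$ otherwise. Corollary \ref{forms on F}(1), for $p=0$ and $p=e+\rho$, shows that $L^a$ and $K_Z\otimes L^a$ have no higher cohomology on $Z$. It also shows that $H^0(Z,K_Z\otimes L^a)$ is spanned by forms of degree $d$ of the shape
\begin{align}\label{top forms}
b_0\,db_1\wedge\cdots\wedge db_{e+u}\wedge\bigwedge_{j\in I}\frac{dy_j}{y_j},
\end{align}
with $b_i\in B'$ homogeneous. The total degree of $d$ is $a+u-1$, while a nonzero form (\ref{top forms}) has total degree at least $e+u$. So $\chi(K_Z\otimes L^a)=0$ for $1\leq a\leq e$. This and Serre duality determine the polynomials
\begin{align*}
\chi(K_Z\otimes L^a)=\Delta\binom{a-1}{e},\qquad\chi(L^a)=\Delta\binom{a+e}{e}.
\end{align*}

For $a=e+1$ there is then a nonzero form (\ref{top forms}). In it, $b_1,\ldots,b_{e+u}$ are algebraically independent and have total degree one. Exactly $e+1$ of them have degree $e_k$, and there is one of each degree $e_j$, $j\notin I\cup\{k\}$. Thus $L$ has $e+1$ algebraically independent sections. Since $h^0(L)=\Delta(e+1)$, the image of the rational map given by $|L|$ is a nondegenerate variety of dimension $e$ in $\PP^{\Delta(e+1)-1}$. Its degree is at least its codimension plus one. It is also at most $\Delta$, as its coordinate ring is contained in the section ring of $L$. Hence $\Delta(e+1)-e\leq\Delta$, which gives $\Delta=1$ if $e\geq1$. If $e=0$, then $\Delta=1$ trivially.

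Finally, $B$ is a domain, so in every degree $d$ with nonnegative entries we have
\begin{align*}
\dim B'_d\leq h^0(Z,L^{d_k})=\binom{d_k+e}{e}.
\end{align*}
The polynomial subring $\Bbbk[b_1,\ldots,b_{e+u}]$ already has this dimension. So it equals $B'$, and $F$ is smooth, a contradiction.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{star theorem}
Let $X$ be as in Section \ref{cox section}. If $X$ satisfies $(*)$ and Bott vanishing, then $X\cong\mathbb{A}^{n_0}\times\PP^{n_1}\times\cdots\times\PP^{n_\rho}$.
\end{theorem}

\begin{proof}
By Propositions \ref{critical triple}, \ref{case two} and \ref{case one}, $C$ is smooth. Since $R$ is positively graded, it is the polynomial ring in its minimal generators. Let $z$ be one of them, of degree $d\neq0$, and let $I'=\{j\mid d_j>0\}$. Consider the point of $C$ where $z$ and the $y_i$ of degrees $e_j$, $j\notin I'$, are equal to $1$, and the other generators vanish. It lies in $U$, and its stabilizer in $\Gm^\rho$ is the kernel of the character $d$ of $\Gm^{I'}$. The action on $U$ is free, so $d$ is one of the $e_j$. Hence every generator has degree $0$ or some $e_j$, and $X=U/\Gm^\rho$ has the stated form.
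\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Products of projective spaces satisfy Bott vanishing, being toric. The converse in (2) follows from Lemma \ref{star lemma} and Theorem \ref{star theorem}, with $n_0=0$ because $X$ is projective. If $X$ has Picard number one, then $\Pic X\cong\ZZ$ by Lemma \ref{star lemma}. Every nonzero effective divisor is then ample, so (1) follows from (2).
\end{proof}

\section{Fano varieties and fibrations}\label{fano section}

We first allow a source of positive dimension. The statement about its Picard group is known (cf. \cite{bww}); see also \cite{rank-bound}, where such fixed loci are studied through the Cox ring.

\begin{proof}[Proof of Theorem \ref{source theorem}]
(1) Let $H$ be the ample generator of $\Pic X$. The restriction $\Pic X\to\Pic S_Z\cong\Pic Z$ is surjective. So if $\dim Z>0$, then $\Pic Z\cong\ZZ$ is generated by $H|_Z$. In that case $Z$ is Fano, since it is dominated by $X$ and hence rationally connected.

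Any other fixed component contains the limit as $t\to\infty$ of a non-fixed point. The weight of $H$ increases strictly along such an orbit, so $H$ has positive weight on every fixed component other than $Z$. By Lemma \ref{weights lemma}, for $a\geq1$ we get
\begin{align*}
H^i(X,\Omega_X^p\otimes H^a)^{\Gm}=H^i(S_Z,\Omega_X^p\otimes H^a)^{\Gm}=H^i(Z,\Omega_Z^p\otimes H^a).
\end{align*}
Thus $Z$ satisfies Bott vanishing. Taking $i=p=0$, we see that $R^0$ is the section ring of $H|_Z$. If $Z\cong\PP^e$, this is a polynomial ring generated in degree one. Then $X$ satisfies $(*)$, and it is a projective space by Theorem \ref{star theorem}. Conversely, the fixed components of an action on a projective space are linear subspaces.

(2) Choose a maximal torus in the Borel subgroup, and a strictly dominant one-parameter subgroup $\lambda$ having the same fixed points in $X$ as the whole torus. For $b$ in the Borel subgroup, $\lambda(t)b\lambda(t)^{-1}$ tends to an element of the torus as $t\to0$. So $\xi$ and $b\cdot\xi$ have the same limit, for every $\xi\in X$. Thus the map from the open blade onto the source $Z$ of $\lambda$ is constant on Borel orbits, and $\dim Z\leq3$. In dimension at most three, projective spaces are the only Fano varieties of Picard number one that satisfy Bott vanishing. This is clear for curves and surfaces, and it is proved for threefolds in \cite[\S 3.2]{kt}. We conclude by (1).
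\end{proof}

For fibrations, we apply Theorem \ref{star theorem} over an affine open subset of the base.

\begin{proof}[Proof of Theorem \ref{fibration theorem}]
Let $H$ be the pullback of a very ample line bundle on $Y$, and let $h$ be a section of $H$ of weight zero that is nonzero at the attractive point. Then $X'=X_h$ is the preimage of the affine open set $Y_h=\spec H^0(X',\OO_{X'})$. The weights of $H$ on the fixed components are nonnegative, so by (\ref{orbit inequality}) the limit of every point of $X'$ lies in $X'$. Since $X'$ contains the open blade, its invariant functions are constant. Thus $X'$ is as in Section \ref{cox section}, and its source is a point.

We claim that a line bundle $L$ on $X'$ of degree zero on contracted curves is trivial. The fixed points of $X'$ lie in a single fiber of $\pi$, which is projective and connected. Any two of them are joined by a chain of invariant curves in this fiber, so $L$ has weight zero at all of them. By the last statement of Lemma \ref{weights lemma}, the trivializing sections of weight zero of $L$ and $L^{-1}$ over the open blade extend to $X'$. This proves the claim.

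Hence the degree on a contracted curve embeds $\Pic X'$ in $\ZZ$, and the line bundles of positive degree are the ample ones. An effective divisor has nonnegative degree, because the contracted curves cover $X'$. By Lemma \ref{star lemma}, $X'$ satisfies $(*)$ with $\rho=1$.

Let $L$ be ample on $X'$, and extend it to $X$. The extension has positive degree on contracted curves, and these are all proportional, so it is $\pi$-ample. Then $L\otimes H^n$ is ample for large $n$, and
\begin{align*}
H^i(X',\Omega_{X'}^p\otimes L)=\varinjlim_nH^i(X,\Omega^p_X\otimes L\otimes H^n)=0\quad\text{for } i>0.
\end{align*}
By Theorem \ref{star theorem}, $X'\cong\mathbb{A}^{n_0}\times\PP^{n_1}$. Under this isomorphism, $X'\to Y_h$ is the first projection.
\end{proof}

\end{document}
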